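\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newcommand{\s}{\ensuremath{\mathbf{S}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Cat}{\mathrm{Cat}^{\mathrm{perf}}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator*{\holim}{holim}

\theoremstyle{plain}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

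\begin{document}
\title{Excision for connective ring spectra\\ by two-by-two matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Dundas and Kittang's excision theorem for the fiber
of the cyclotomic trace. The square of path components is cut in two by a
map of rings of $2\times2$ matrices, and each half is handled by the
localization sequence of an idempotent. The proof works integrally, and it
assumes no excision theorem for discrete rings.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Projective modules can be patched. If a ring $A$ is the pullback of
$B\to D\leftarrow C$ and $B\to D$ is surjective, patching leads to the exact
sequence of Milnor and Bass
$$K_1(B)\oplus K_1(C)\to K_1(D)\to K_0(A)\to K_0(B)\oplus K_0(C)\to K_0(D).$$
The higher K-groups have no such sequence \cite{Swan}, but the defect can be
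measured by trace maps. Corti\~nas \cite{Cortinas} showed that it is
rationally the defect of cyclic homology, and Geisser and Hesselholt
\cite{GH} showed that after profinite completion it is the defect of
topological cyclic homology $TC$. Dundas and Kittang
\cite[theorem 1.1]{DK} carried the latter result over to ring spectra.
Their theorem is the completed version of the following.

\begin{theo}
\label{thm:main}
Let
$$
\cA=\left\{\begin{CD}
A^0 @>>> A^1\\
@VVV @VV{f^1}V\\
A^2 @>>> A^{12}
\end{CD}\right\}
$$
be a homotopy cartesian square of connective \s-algebras. Suppose that $f^1$
is $0$-connected, that is, surjective on $\pi_0$. Then the cyclotomic trace
$$K(\cA)\longrightarrow TC(\cA)$$
is a homotopy cartesian cube, both integrally and after profinite
completion.
\end{theo}

The proof in \cite{DK} is a reduction to the theorem of Geisser and
Hesselholt, which carries most of the weight. The integral statement was
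obtained in \cite{DK2} when both maps to $A^{12}$ are $0$-connected, and in
general by Land and Tamme \cite[section 3]{LT}. Theirs is the simplest
earlier proof known to us; see \cite[section 6]{MN} for a recent account of
excision in terms of dualizable categories. Land and Tamme discovered that
just two properties of the fiber $F$ of the trace matter: it has
localization sequences, and its value on a connective \s-algebra depends
only on $\pi_0$.

We start from the same two properties, but pass to discrete rings at once.
The two properties show that an idempotent $e$ in a discrete ring $R$ gives
a fiber sequence
\begin{equation}
\label{eq:idem}
F(eRe)\longrightarrow F(R)\longrightarrow F(R/ReR).
\end{equation}
The point of this paper is that excision follows from \eqref{eq:idem} by
matrix multiplication. A special case displays the whole argument.

\begin{ex}
\label{ex:conductor}
Let $A$ be a subring of $B$ containing an ideal $I$ of $B$; the cusp
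$k[t^2,t^3]\subseteq k[t]$ with $I=(t^2)$ is typical. Consider the rings
$$
M=\begin{pmatrix}A&I\\B&B\end{pmatrix}\ \subseteq\
N=\begin{pmatrix}B&I\\B&B\end{pmatrix}.
$$
For the first diagonal idempotent the corner rings $eRe$ are $A$ and $B$,
while both quotients are $B/I$. For the second, both corner rings are $B$,
while the quotients are $A/I$ and $B/I$. By \eqref{eq:idem}, the cofiber of
$F(M)\to F(N)$ therefore agrees both with the cofiber of $F(A)\to F(B)$ and
with the cofiber of $F(A/I)\to F(B/I)$. This is excision.
\end{ex}

\begin{remark}
Land and Tamme embed the perfect $A^0$-modules in a lax pullback of module
categories, whose invariants split as a sum. From the Verdier quotient they
extract a new ring spectrum and place it in a coherent diagram with $\cA$.
They then identify its underlying spectrum, and the maps in the diagram, in
terms of $A^2\otimes_{A^0}A^1$. The proof below needs neither the lax
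pullback, nor the splitting, nor these identifications. The hypotheses on
$\cA$ enter only through two exact sequences of homotopy groups, the main
diagram is a strictly commuting diagram of discrete rings, and the only
Verdier quotient is the standard one attached to an idempotent. In return
for its greater length, their argument gives more: it describes the failure
of excision for every localizing invariant and every pullback of ring
spectra.

The idea of applying invariance under $\pi_0$ to an endomorphism ring in a
Verdier quotient is taken from \cite{LT}, and $M$ may be regarded as a
discrete substitute for their lax pullback. The calculation behind
\eqref{eq:idem} is well known \cite[section 9]{BCL},
\cite[section 2]{ES}, and we include it for completeness. Rings of the shape
of $M$ are familiar from the study of singular curves \cite{BD}. Chen and Xi
\cite{CX} study the K-theory of idempotent ideals and of Milnor squares
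under Tor-vanishing hypotheses. What we have not seen elsewhere is the
deduction of excision from the map $M\to N$ and its two idempotents.
\end{remark}

\subsection{Plan}
Section \ref{sec:discrete} gives a criterion for $F$ to take a square of
discrete rings, cartesian or not, to a homotopy cartesian square. In section
\ref{sec:spectra} we check that $\pi_0\cA$ meets the criterion, which proves
theorem \ref{thm:main}, and we deduce the version for cubes.

\subsection{Conventions}
As in \cite{DK}, K-theory is nonconnective and $TC$ is Goodwillie's integral
theory. For an \s-algebra $R$ we write $\Mod(R)$ and $\Perf(R)$ for the
stable $\infty$-categories of right modules and perfect right modules, and
$\map_R$ for mapping spectra. Let $\Cat$ be the $\infty$-category of small
idempotent complete stable $\infty$-categories and exact functors. The
trace is a natural transformation of functors on $\Cat$. Throughout, $F$
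denotes either its homotopy fiber or the profinite completion of that fiber,
and $F(R)=F(\Perf(R))$. Completion is exact, so theorem \ref{thm:main} says
that $F(\cA)$ is homotopy cartesian. We use two facts about $F$.

\begin{description}
\item[Localization.] We have $F(0)\simeq0$. If $\cC\to\cD$ is a fully
faithful functor in $\Cat$ and $\mathcal Q$ is the idempotent completion of
the Verdier quotient $\cD/\cC$, then $F(\cC)\to F(\cD)\to F(\mathcal Q)$ is
a fiber sequence. This holds for $K$ and $TC$ separately
\cite[sections 9 and 10]{BGT}, \cite{BM}.

\item[Truncation.] For a connective \s-algebra $R$, the map
$F(R)\to F(\pi_0R)$ is an equivalence \cite{Dundas},
\cite[theorem 7.0.0.2]{DGM}. These sources use connective K-theory, which
makes no difference because $K_n(R)\cong K_n(\pi_0R)$ for $n\leq0$
\cite[theorem 9.53]{BGT}.
\end{description}

We also use two general facts about modules.

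\begin{description}
\item[Morita theory.] The functor $R\mapsto(\Perf(R),R)$ identifies
\s-algebras with pairs $(\cC,X)$, where $\cC\in\Cat$ and the thick
subcategory generated by $X$ is all of $\cC$. The inverse takes $(\cC,X)$ to
the endomorphism spectrum of $X$ \cite{SS}, \cite[section 7.1.2]{HA}.

\item[Neeman's theorem.] For $P\in\Perf(R)$, let $\thick(P)$ and $\Loc(P)$
be the thick and the localizing subcategories of $\Mod(R)$ that it
generates. Then $\Perf(R)/\thick(P)\to\Mod(R)/\Loc(P)$ is fully faithful
\cite[theorem 2.1]{Neeman}.
\end{description}

Rings have units. We will also apply $F$ to homomorphisms of discrete rings
that do not preserve the unit, such as $eRe\subseteq R$. To do so, model
finitely generated projective modules by idempotent matrices, a morphism
$p\to q$ being a matrix $m$ with $m=qmp$, and model $\Perf(R)$ by bounded
complexes of these. Any homomorphism acts entrywise. This is strictly
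functorial, and for unital homomorphisms it is extension of scalars.

\section{A criterion for squares of discrete rings}
\label{sec:discrete}

The square $\pi_0\cA$ need not be cartesian, so its vertical maps may have
different kernels. It turns out to be enough that the two kernels are images
of a single bimodule.

\begin{prop}
\label{prop:discrete}
Let
$$
\cB=\left\{\begin{CD}
A @>g>> B\\
@VVV @VVV\\
C @>h>> D
\end{CD}\right\}
$$
be a commuting square of discrete rings and unital homomorphisms. Let $J$ be
a $B$-bimodule and $i\colon J\to A$ a map of $A$-bimodules, where $A$ acts
on $J$ through $g$. Suppose that $j=gi$ is a map of $B$-bimodules and that
$$J\xrightarrow{\ i\ }A\longrightarrow C\longrightarrow0
\qquad\text{and}\qquad
J\xrightarrow{\ j\ }B\longrightarrow D\longrightarrow0$$
are exact. Then $F(\cB)$ is homotopy cartesian.
\end{prop}

\begin{proof}
Let $M$ be the additive group of those endomorphisms of the abelian group
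$A\oplus B$ that have the form
$$
\begin{bmatrix}a&x\\b&c\end{bmatrix}\colon\
(u,v)\longmapsto\bigl(au+i(xv),\ b\,g(u)+cv\bigr)
$$
with $a\in A$, $x\in J$ and $b,c\in B$. For $y\in J$ the hypotheses give
$a\,i(y)=i(g(a)y)$, $i(y\,g(u))=i(y)u$ and $gi(yv)=j(y)v$. Hence
composition is given by
\begin{equation}
\label{eq:product}
\begin{bmatrix}a&x\\b&c\end{bmatrix}
\begin{bmatrix}a'&x'\\b'&c'\end{bmatrix}
=\begin{bmatrix}
aa'+i(xb')&g(a)x'+xc'\\
b\,g(a')+cb'&b\,j(x')+cc'
\end{bmatrix}.
\end{equation}
As $M$ contains the identity, it is a ring. Evaluation at $(1,0)$ and
$(0,1)$ shows that an element of $M$ determines $a$, $b$, $c$ and $i(x)$.
So there is a well defined map to a subring of the $2\times2$ matrices over
$B$,
$$
\gamma\colon M\longrightarrow N=\begin{pmatrix}B&jJ\\B&B\end{pmatrix},
\qquad
\begin{bmatrix}a&x\\b&c\end{bmatrix}\longmapsto
\begin{pmatrix}g(a)&j(x)\\b&c\end{pmatrix},
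$$
and it is a ring homomorphism by \eqref{eq:product}.

For $R=M$ or $N$, let $e_1$ and $e_2$ be the two diagonal idempotents. Since
$e_1+e_2=1$, the ring $R/Re_1R$ is the quotient of $e_2Re_2$ by
$e_2Re_1\cdot e_1Re_2$, and likewise with the indices exchanged. For $M$,
formula \eqref{eq:product} shows that the products of off-diagonal elements
span $iJ\subseteq A$ in the upper left corner and $jJ\subseteq B$ in the
lower right corner. For $N$ they span $jJ$ in both corners. Using $A/iJ=C$
and $B/jJ=D$ we get the following table.
$$
\begin{array}{c|cc|cc}
R&e_1Re_1&R/Re_1R&e_2Re_2&R/Re_2R\\ \hline
M&A&D&B&C\\
N&B&D&B&D\\ \hline
\text{map induced by }\gamma&g&\mathrm{id}&\mathrm{id}&h
\end{array}
$$
Including the corner $e_1Re_1$ and then dividing out by $Re_2R$ gives a
commuting diagram
$$
\begin{CD}
A @>g>> B\\
@VVV @VVV\\
M @>\gamma>> N\\
@VVV @VVV\\
C @>h>> D
\end{CD}
$$
whose outer square is $\cB$. Apply $F$, and use the natural fiber sequence
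\eqref{eq:idem}, which is lemma \ref{lemma:idem} below. Taking $e=e_1$, we
see that the upper square induces the identity of $F(D)$ on vertical
cofibers. Taking $e=e_2$, we see that the lower square induces the identity
of $F(B)$ on vertical fibers. Thus both squares of spectra are homotopy
cartesian, and so is their composite $F(\cB)$.
\end{proof}

\begin{lemma}
\label{lemma:idem}
If $e$ is an idempotent in a discrete ring $R$, then
$$F(eRe)\longrightarrow F(R)\longrightarrow F(R/ReR)$$
is a fiber sequence, natural in the pair $(R,e)$.
\end{lemma}

\begin{proof}
The composite $eRe\to R/ReR$ factors through the zero ring, which provides
a natural nullhomotopy. (In $\Cat$ a nullhomotopy of a functor is unique up
to contractible choice.)

The functor $\Perf(eRe)\to\Perf(R)$ takes $eRe$ to $eR$, a projective module
with endomorphism ring $eRe$. It is therefore fully faithful, with image
$\thick(eR)$. The idempotent completion of $\Perf(R)/\thick(eR)$ is
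generated by the image of $R$. The functor $\Perf(R)\to\Perf(R/ReR)$ kills
$eR$, and so factors through this category. By Morita theory, the
factorization comes from a factorization
$$R\longrightarrow Q\longrightarrow R/ReR$$
of the projection through an \s-algebra $Q$, the endomorphism spectrum of
$R$ in the quotient. Localization gives a fiber sequence
$F(eRe)\to F(R)\to F(Q)$. By truncation, it remains to see that $Q$ is
connective and that $\pi_0Q\to R/ReR$ is an isomorphism.

Define $X$ by the cofiber sequence of right $R$-modules
$$Re\otimes^{\mathbf L}_{eRe}eR\xrightarrow{\ \mu\ }R\longrightarrow X,$$
where $\mu$ is multiplication. The first term lies in $\Loc(eR)$, as one
sees by resolving $Re$ by free $eRe$-modules. Hence $R\to X$ is an
equivalence in $\Mod(R)/\Loc(eR)$. The functor $\map_R(eR,-)$, which sends
$Y$ to $Ye$, takes $\mu$ to the equivalence
$Re\otimes^{\mathbf L}_{eRe}eRe\simeq Re$. Hence $\map_R(Y,X)\simeq0$ for
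all $Y\in\Loc(eR)$, so mapping spectra into $X$ are unchanged by passage to
the quotient. With Neeman's theorem, these two observations give
$$Q\simeq\map_R(R,X)\simeq X$$
as spectra under $R$. Now $X$ is the cofiber of a map of connective spectra,
so it is connective, and $R\to\pi_0X$ is surjective with kernel
$\operatorname{im}(\pi_0\mu)=ReR$. Since $R\to\pi_0Q\to R/ReR$ is the
projection, the second map is an isomorphism.
\end{proof}

\begin{ex}
The square in proposition \ref{prop:discrete} can be far from cartesian.
Let $J\subseteq A$ be an ideal with $J^2=0$, let $i$ be the inclusion and
put $B=C=D=A/J$, so that $j=0$. The conclusion is that $F(A)\to F(A/J)$ is
an equivalence. This explains why, unlike \cite{DK}, we need no separate
step comparing $\pi_0A^0$ with the pullback of the other path components by
means of McCarthy's theorem \cite{McCarthy}. It is not an independent proof
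of that theorem, which goes into the proof of truncation.
\end{ex}

\section{From ring spectra to path components}
\label{sec:spectra}

The bimodule required by proposition \ref{prop:discrete} is $\pi_0$ of the
common homotopy fiber of the vertical maps in $\cA$.

\begin{proof}[Proof of theorem \ref{thm:main}]
Let $I^0$ and $I^1$ be the homotopy fibers of $A^0\to A^2$ and
$f^1\colon A^1\to A^{12}$. For $k=0,1$ the map $I^k\to A^k$ is a map of
$A^k$-bimodules. Because $\cA$ is homotopy cartesian, the induced map
$I^0\to I^1$ is an equivalence of $A^0$-bimodules. Put $J=\pi_0I^1$, a
$\pi_0A^1$-bimodule, and let $i$ be the map of $\pi_0A^0$-bimodules
$$J\cong\pi_0I^0\longrightarrow\pi_0A^0.$$
Its composite $j$ with $\pi_0A^0\to\pi_0A^1$ is induced by $I^1\to A^1$, and
so is a map of $\pi_0A^1$-bimodules. Since $A^1$ is connective and
$\pi_0f^1$ is surjective, we have $\pi_{-1}I^0\cong\pi_{-1}I^1=0$. The long
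exact homotopy sequences therefore contain the exact sequences
$$J\xrightarrow{\ i\ }\pi_0A^0\to\pi_0A^2\to0
\qquad\text{and}\qquad
J\xrightarrow{\ j\ }\pi_0A^1\to\pi_0A^{12}\to0.$$
By proposition \ref{prop:discrete} the square $F(\pi_0\cA)$ is homotopy
cartesian, and by truncation it is equivalent to $F(\cA)$.
\end{proof}

The statement for cubes \cite[corollary 3.4]{DK} is a formal consequence.
For a finite set $S$, an $S$-cube is a diagram $T\mapsto A^T$ indexed by the
subsets of $S$.

\begin{cor}
\label{cor:cubes}
Suppose that $\cA$ is a homotopy cartesian $S$-cube of connective
\s-algebras, and that
$$p^U\colon A^U\longrightarrow\holim_{U\subsetneq T\subseteq S}A^T$$
is $0$-connected for every $U\subseteq S$. Then $K(\cA)\to TC(\cA)$ is
homotopy cartesian, both integrally and after profinite completion.
\end{cor}

\begin{proof}
For an $S$-cube $X$ and a family $\cU$ of subsets of $S$ that is closed
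under enlargement, write $X^{\cU}=\holim_{T\in\cU}X^T$. We show by induction
on the size of $\cU$ that $A^{\cU}$ is connective and that
$F(A^{\cU})\to F(\cA)^{\cU}$ is an equivalence. The corollary is the case
where $\cU$ consists of all nonempty subsets.

The claim is clear for the empty family. Otherwise choose a minimal
$U\in\cU$, and put $\cV=\cU\setminus\{U\}$ and
$\cW=\{T\mid U\subsetneq T\subseteq S\}$. The claim holds for these smaller
families. The nerve of $\cU$ is the union of the nerves of $\cV$ and
$\cW\cup\{U\}$ along that of $\cW$, so
$$X^{\cU}\simeq X^U\times^h_{X^{\cW}}X^{\cV}$$
for every cube $X$. For $X=\cA$ the map $p^U\colon A^U\to A^{\cW}$ has
connective fiber. Thus $A^{\cU}$ is connective, and by theorem
\ref{thm:main} the functor $F$ preserves this homotopy pullback. Comparison
with the same formula for $X=F(\cA)$ completes the induction.
\end{proof}

\begin{remark}
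Nothing about $F$ was used beyond localization and truncation. The proofs
therefore apply word for word to every truncating invariant in the sense of
\cite[definition 3.1]{LT}.
\end{remark}

\end{document}
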